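# Isomonodromic Deformations and Schanuel's Conjecture for the General Fuchsian System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the analogue of Schanuel's conjecture for a very general Fuchsian system with simple structure group and at least four singular points. The inequality holds at all complex points, includes the derivatives of every order with respect to the residues, and is sharp. The bound is given by the dimension of the Galois group with parameters. We also prove an Ax–Schanuel theorem in which the parameters vary together with the arguments, and apply it to the Gauss hypergeometric equation.

## 1. Introduction

The differential Galois group of a linear system counts the algebraic relations among its solutions as functions. One expects it to govern the relations among their values too. For $y'=y$ this expectation is Schanuel's conjecture. For a system with simple Galois group $G$ and no symmetries, it says that $n$ points, together with the values of a fundamental matrix at these points, generate a field of transcendence degree at least $n\dim G$. The points are arbitrary complex numbers, so the statement covers the zeros of solutions as well as their values at algebraic points.

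For a fixed system the functional version is well understood. Ax [1] treated the exponential, and Blázquez-Sanz, Casale, Freitag and Nagloo [6] treated flat principal connections. Much less is known about numbers. Bays, Kirby and Wilkie [2] deduced from Ax's theorem a Schanuel inequality for $y\mapsto y^\lambda$, for all but countably many $\lambda$. Eterović [9] obtained a generic transcendence result for the $j$-function. Binyamini, Kiro, Kozma and Pila [4] proved the functional inequality for Bessel functions of fixed order and stated a numerical counterpart as a conjecture.

When the system has parameters, the derivatives with respect to them are controlled by the Galois theory of Cassidy and Singer [8]. Using Cassidy's classification [7], Blázquez-Sanz, Casale and Díaz Arboleda [5] showed that for simple $G$ the Galois group with parameters is determined by the isomonodromic deformations. Their two examples are the general Fuchsian system and the Gauss equation. We show that, in the first example, this group also determines the transcendence degree of the values. For the second we prove an Ax–Schanuel theorem in all four variables.

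The use of a generic parameter to pass from functions to numbers follows [2]. The use of horizontal forms comes from [1, 6], and the treatment of products from Kolchin [13]. Functional Lindemann–Weierstrass theorems over a non-constant base were studied for commutative groups by Bertrand and Pillay [3].

### 1.1. Summary

Throughout, $G$ is a connected almost simple linear algebraic group defined over $\mathbb Q$, with Lie algebra $\mathfrak g$ and dimension $d$.

#### 1.1.1. The general Fuchsian system

Consider
$$\frac{\partial\Phi}{\partial x}=A(x,s)\Phi,\qquad A(x,s)=\sum_{j=1}^k\frac{A_j}{x-a_j}. \tag{1.1}$$
The parameter $s=(a_1,\dots,a_k,A_1,\dots,A_k)$ ranges over $S=\mathrm{Conf}_k(\mathbb C)\times\mathfrak g^k$, and $\infty$ is a further singular point. Parallel transport along a path gives an element $T\in G$. Write $j^rT$ for its partial derivatives of order at most $r$ with respect to the residues, with the path kept fixed. Put
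$$m=(k-1)d,\qquad d_r=d\binom{m+r}{r}.$$
Here $m$ is the codimension of the isomonodromy foliation, and $d_r$ is the dimension of the Galois group with parameters of order $r$.

**Theorem 3.1.** *Let $k\ge3$ and let $\mathbb K\subset\mathbb C$ be a countable field. There is a countable union $\mathcal Z\subset S$ of complex submanifolds of positive codimension with the following property. Let $s\notin\mathcal Z$, let $x_0,\dots,x_n$ be distinct points of $\mathbb C\setminus\{a_1,\dots,a_k\}$, and let $T_i$ be the transport along any path from $x_0$ to $x_i$. Then for every $r\ge0$,*
$$\operatorname{trdeg}_{\mathbb K(s)}\mathbb K(s)\big(x_0,\dots,x_n,\ j^rT_1,\dots,j^rT_n\big)\ \ge\ n\,d_r .$$

Equality holds when the points are algebraic over $\mathbb K(s)$. At the other extreme, the zeros of an entry of a normalized fundamental matrix are algebraically independent (Corollary 3.2).

The proof differentiates along the Schlesinger flow. The Ax–Schanuel theorem of [6] does not suffice here. The residues are themselves transcendental along the flow, and we must exclude a drop of the Galois group along every section $x=x(s)$. The hardest sections are those that depend only on the poles. We treat them by letting one residue tend to zero.

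#### 1.1.2. Ax–Schanuel with parameters

Theorem 4.1 is a functional inequality for families without isomonodromic deformations. The arguments and the parameters are arbitrary holomorphic functions, provided that no argument is a function of its own parameters. Theorem 5.1 makes it explicit for ${}_2F_1(\alpha,\beta,\gamma;x)$ and all its parameter derivatives. The excluded pairs are those related by Kummer's transformations and contiguity.

Theorem 3.1 does not exhibit an explicit $s\notin\mathcal Z$. We also do not prove the numerical inequality for the Gauss equation, which has no non-trivial Schlesinger deformation.

## 2. Prolongations and horizontal forms

We use Picard–Vessiot theory for commuting derivations [14]. Over an algebraically closed differential field the Galois group is connected. Its dimension is the transcendence degree of the Picard–Vessiot extension, and submodules correspond to subrepresentations. These notions are compatible with extension of an algebraically closed field of constants.

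### 2.1. Prolongation with respect to the parameters

Let $E$ be an algebraically closed field of characteristic zero, and let $r\geq1$. In this subsection $m$ is any number of parameters. Put
$$R=E[\sigma_1,\dots,\sigma_m]/(\sigma)^{r+1},\qquad \mathfrak m=(\sigma),\qquad H=(\mathfrak m/\mathfrak m^2)^*,\qquad V=\mathfrak g\oplus H.$$
The Lie algebra $\mathfrak g\otimes R$ acts on $V$ through its quotient $\mathfrak g\ltimes\operatorname{Hom}(H,\mathfrak g)$:
$$(Y,\varphi)(Z,v)=([Y,Z]+\varphi(v),0).$$

**Lemma 2.1.** *Let $\mathfrak n\subset\mathfrak g\otimes R$ be a subalgebra projecting onto $\mathfrak g$. Then $V^{\mathfrak n}\cap\mathfrak g=0$. If $V^{\mathfrak n}=0$, or if $\mathfrak n$ is an ideal, then $\mathfrak n=\mathfrak g\otimes R$.*

*Proof.* The first assertion holds because $\mathfrak g$ has no centre. Modulo $\mathfrak m^2$, the algebra $\mathfrak n$ meets $\operatorname{Hom}(H,\mathfrak g)$ in a $\mathfrak g$-submodule $\mathfrak g\otimes W$, with $W\subset H^*$. If $\mathfrak n$ is an ideal, then $W=H^*$.

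Suppose that $W$ kills some $v\ne0$. Then $(Y,\varphi)\mapsto\varphi(v)$ descends to a derivation of $\mathfrak g$. Write it as $Y\mapsto-[Y,Z]$. Then $(Z,v)\in V^{\mathfrak n}$.

So $W=H^*$ under either hypothesis. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, brackets then generate every $\mathfrak g\otimes\mathfrak m^p/\mathfrak m^{p+1}$. ∎

Let $A(x,s)$ be a rational $\mathfrak g$-valued family with $m$ parameters, defined at $s\in E^m$. A hat denotes Taylor expansion in the parameters to order $r$, so that $\hat A(x)=A(x,s+\sigma)$. The *prolonged system* $\partial_x\hat\Phi=\hat A\hat\Phi$ has structure group $G(R)$.

**Definition 2.2.** The value $s$ is *non-degenerate* if $\partial_x\Phi=A(x,s)\Phi$ has Galois group $G$ over $E(x)$, and the equation
$$\partial_xZ=[A,Z]+\partial_vA \tag{2.1}$$
has no solution $Z\in\mathfrak g(E(x))$ for any non-zero $v\in E^m$.

Two systems, evaluated at elements $x,x'$ transcendental over $E$, are *linked over $E$* if $x'\in\overline{E(x)}$ and their adjoint systems are isomorphic over $\overline{E(x)}$.

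For one system, the next statement is the finite-order form of [5, Theorem 3.23] in the absence of isomonodromic deformations.

**Proposition 2.3.** *Let $M/E$ be algebraically closed of finite transcendence degree, equipped with its $E$-derivations. Take $n$ families at non-degenerate parameter values, evaluated at $x_1,\dots,x_n\in M\setminus E$. If no two are linked, the prolonged systems together have Galois group $\prod_iG(R_i)$ over $M$.*

*Proof.* Over $\overline{E(x_i)}$, the invariants of the $i$-th Galois group in $V$ are the algebraic solutions $(Z,v)$ of (2.1). Taking traces gives rational solutions, so $v=0$. By Lemma 2.1 the group is $G(R_i)$. Adjoining further independent variables does not change it.

Suppose that the adjoint modules $\mathfrak g_i$ and $\mathfrak g_j$ are isomorphic over $M$. The isomorphism is killed by the derivations that kill $x_i$ and $x_j$, so it is algebraic over $E(x_i,x_j)$. If $x_i,x_j$ were independent, $\mathfrak g_j$ would be trivial for $\partial/\partial x_i$, while $\mathfrak g_i$ is not. So the two systems would be linked.

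Thus the $\mathfrak g_i$ are pairwise non-isomorphic simple modules over the Galois Lie algebra $\mathfrak l$, and $\mathfrak l$ surjects onto their sum. By Lemma 2.1, $\mathfrak g\otimes\mathfrak m_i$ is the unique maximal $\mathfrak l$-submodule of $\mathfrak g\otimes R_i$. Nakayama's lemma gives $\mathfrak l=\bigoplus_i\mathfrak g\otimes R_i$. ∎

### 2.2. Fuchsian systems

For a Fuchsian system over $E$ and $p\in\mathbb P^1(E)$, let $\Lambda_p\subset E/\mathbb Q$ be the group generated by the eigenvalues of the adjoint of the residue at $p$. We call the system *separated* if it has at least three singular points and the spaces $\mathbb Q\Lambda_p$ at these points are non-zero and pairwise distinct.

**Lemma 2.4.** *If two separated systems, evaluated at $x$ and $x'$, are linked, then $x'=h(x)$ for a Möbius transformation $h$ with $\Lambda'_{h(p)}=\Lambda_p$ for all $p$. If the two systems coincide, then $x'=x$.*

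*Proof.* Take a smooth projective curve on which $x$, $x'$ and the isomorphism are defined. Let $e_o,e'_o$ be the ramification indices of $x,x'$ at a point $o$. Exponents modulo $\mathbb Z$ are invariants of a regular singular module, so
$$e_o\Lambda_{x(o)}=e'_o\Lambda'_{x'(o)}.$$
Hence there is a bijection $p\mapsto p'$ of singular points with $x^{-1}(p)=x'^{-1}(p')$.

The group $\Lambda_p$ is free of finite positive rank, so $e_o/e'_o$ is constant on this fibre. Summing over the fibre shows that it equals $\kappa=\deg x/\deg x'$. Move three corresponding singular points to $0,1,\infty$ on both sides. Comparing divisors gives
$$\frac{dx}{x}=\kappa\frac{dx'}{x'},\qquad \frac{dx}{x-1}=\kappa\frac{dx'}{x'-1}.$$
Dividing one equation by the other gives $x=x'$ in these coordinates. If the systems coincide, $h$ fixes at least three points. ∎

Call (1.1) *generic* if its tuple of residues lies in no proper closed conjugation-invariant subset of $\mathfrak g^k$ defined over $\mathbb Q(a)$. After conjugation by a generic element of $G$, the coordinates of the residues are then algebraically independent over $\mathbb Q(a)$.

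**Lemma 2.5.** *Let (1.1) be generic, with $k\ge2$. Let its residues vary in an affine subspace complementary to the tangent space of their conjugation orbit. Then the system is separated and non-degenerate. Consequently its prolongations at $n$ distinct elements of $M\setminus E$ have Galois group $G(R)^n$.*

*Proof.* Up to simultaneous conjugation, any two of $A_1,\dots,A_k,-\sum A_j$ are independent generic elements of $\mathfrak g$. So their non-zero adjoint eigenvalues are transcendental, and the system is separated.

For fixed complex poles, the monodromy map $\mathfrak g^k\to G^k$ is a local isomorphism at $0$. A general pair of elements generates a Zariski dense subgroup of $G$ [10]. Thus very general residues give Galois group $G$. The same follows for any generic system by embedding its field of definition in $\mathbb C$.

Let $Z$ be a rational solution of (2.1). A pole of $Z$ on $\mathbb P^1$ would produce a non-zero integer adjoint eigenvalue of a residue. So $Z$ is constant, $v=([Z,A_j])_j$ is tangent to the orbit, and $v=0$. The last assertion follows from Proposition 2.3 and Lemma 2.4. ∎

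### 2.3. Horizontal forms over a non-constant base

Let $L$ be an algebraically closed field with a set $\Delta$ of derivations and field of constants $C$. Let $K_0\subset L$ be algebraically closed and $\Delta$-stable. Given a finite tuple $x=(x_i)$ in $L$, put
$$K=\overline{K_0C},\qquad K_1=\overline{K(x)}.$$

Let $\mathbf G$ be a linear algebraic group over $\mathbb Q$. Let $\mathcal A_i(X_i)$ and $\mathcal B_D(X)$, for $D\in\Delta$, be rational functions over $K_0$ with values in $\operatorname{Lie}\mathbf G$, regular at $x$. Assume the integrability conditions
$$[\mathcal A_i(X_i),\mathcal A_j(X_j)]=0,\qquad \partial_{X_i}\mathcal B_D-\mathcal A_i^D+[\mathcal B_D,\mathcal A_i]=0, \tag{2.2}$$
where $\mathcal A_i^D$ is obtained by applying $D$ to the coefficients. For a derivation $\delta$ put $\omega(\delta)=\sum_i\mathcal A_i(x_i)\,\delta x_i$.

Let $\Psi\in\mathbf G(L)$ satisfy $D\Psi=(\mathcal B_D(x)+\omega(D))\Psi$ for all $D\in\Delta$. For $\delta\in\operatorname{Der}(L/K_0)$ define
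$$\theta(\delta)=\Psi^{-1}\big(\delta\Psi-\omega(\delta)\Psi\big),$$
and put $\mathfrak h=\theta(\operatorname{Der}(L/K))$. Call $\delta\in\operatorname{Der}(L/K_0)$ *admissible* if $\delta C\subset C$.

**Lemma 2.6.** *The $L$-space $\mathfrak h$ is defined over $C$, and $\operatorname{Ad}(\Psi)\mathfrak h$ is defined over $K_1$. For admissible $\delta$, the class of $\theta(\delta)$ modulo $\mathfrak h$ is $\Delta$-constant, and $\operatorname{Ad}(\Psi)\mathfrak h$ is stable under $\delta-\operatorname{ad}\omega(\delta)$.*

*Proof.* By (2.2), the map $\delta\mapsto\delta-\omega(\delta)$ preserves brackets on $\operatorname{Der}(L/K_0)$, and
$$[D-\mathcal B_D-\omega(D),\ \delta-\omega(\delta)]=[D,\delta]-\omega([D,\delta]).$$
Conjugating these identities by $\Psi$ gives
$$D\theta(\delta)=\theta([D,\delta]),\qquad \theta([\delta,\delta'])=\delta\theta(\delta')-\delta'\theta(\delta)+[\theta(\delta),\theta(\delta')]. \tag{2.3}$$
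The first identity shows that $\mathfrak h$ is $\Delta$-stable, hence defined over $C$.

Let $\delta$ be admissible. It preserves $K$ and $\mathfrak h$, and $[D,\delta]$ kills $K$. So $\theta(\delta)$ is constant modulo $\mathfrak h$, and $\delta'\theta(\delta)\in\mathfrak h$ for every $\delta'\in\operatorname{Der}(L/K)$. Since $[\delta,\delta']$ kills $K$, the second identity gives $[\theta(\delta),\mathfrak h]\subset\mathfrak h$.

Thus $\mathfrak h$ is stable under $\delta+\operatorname{ad}\theta(\delta)$, which is the asserted stability. In particular $\operatorname{Ad}(\Psi)\mathfrak h$ is stable under $\operatorname{Der}(L/K_1)$, so it is defined over $K_1$. ∎

**Remark 2.7.** In our applications $\mathbf G$ has normal factors $G(R_i)$, and $\mathcal A_i$ is a prolonged system in the $i$-th factor. Evaluation at $\sigma=0$ on that factor extends to a homomorphism $\mathrm{ev}_i:\mathbf G\to G$.

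Suppose that, for some admissible derivations preserving $K_1$, the system $\delta Y=\omega(\delta)Y$ has as Galois group over $K_1$ the full product of the factors in which $\omega$ is non-zero. By Lemma 2.6 these factors normalize $\mathfrak h$. For each of them, $\mathfrak h\cap(\mathfrak g\otimes R_i)$ is an ideal containing $[\mathfrak h,\mathfrak g\otimes R_i]$. Lemma 2.1 then gives the alternative
$$\mathfrak h\supset\mathfrak g\otimes R_i\qquad\text{or}\qquad \mathrm{ev}_i(\mathfrak h)=0.$$

The second case is impossible if $x_i\notin K$. Indeed, $\mathrm{ev}_i(\Psi)$ would be killed by $\operatorname{Der}(L/K(x_i))$, and so would be an algebraic fundamental matrix of the $i$-th system.

## 3. Values of the general Fuchsian system

**Theorem 3.1.** *Let $k\ge3$. With the notation of Section 1.1.1, for all $s$ outside a countable union $\mathcal Z$ of complex submanifolds of positive codimension, and for all choices of $n$, $r$, distinct points and paths,*
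$$\operatorname{trdeg}_{\mathbb K(s)}\mathbb K(s)\big(x_0,\dots,x_n,\ j^rT_1,\dots,j^rT_n\big)\ge n\,d_r.$$

**Corollary 3.2.** *Let $s\notin\mathcal Z$, and let $x_0$ be algebraic over $\mathbb K(s)$.*

*(a) If all the $x_i$ are algebraic over $\mathbb K(s)$, equality holds. In particular $(T_1,\dots,T_n)$ is a generic point of $G^n$ over $\mathbb K(s)$.*

*(b) If each $T_i$ lies on a proper subvariety of $G$ defined over $\overline{\mathbb K(s)}$, then $x_1,\dots,x_n$ are algebraically independent over $\mathbb K(s)$.*

*Proof.* Transport is equivariant under conjugation. So $j^rT_i$ is determined by its restriction to an $m$-dimensional slice and contributes at most $d_r$. This gives (a). For (b), take $r=0$ and note that the $T_i$ contribute at most $n(d-1)$. ∎

### 3.1. Reduction to a functional statement

**Proposition 3.3.** *Let $x_0,\dots,x_n$ be holomorphic functions on a polydisc $U\subset S$, with values distinct from each other and from the poles. Let $T_i$ be the transport along continuously varying paths from $x_0$ to $x_i$. Then the functions $x_i$ and $j^rT_i$ have transcendence degree at least $nd_r$ over $\mathbb C(S)$.*

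The derivatives in $j^rT_i$ are taken with fixed endpoints, and the functions $x_i(s)$ are substituted afterwards.

*Proof of Theorem 3.1, given Proposition 3.3.* Fix $n$ and $r$. The data consisting of $s$, the points and the homotopy classes of paths form a second countable complex manifold $\mathcal Y$. On it $f=(s,x_i,j^rT_i)$ is holomorphic.

Let $W$ be a subvariety of the target, defined over $\mathbb K$, with $\dim W<\dim S+nd_r$. Stratify $f^{-1}(W)$ into countably many manifolds on which the projection to $S$ has constant rank. If one stratum had rank $\dim S$, a local section would contradict Proposition 3.3. So $f^{-1}(W)$ projects into a countable union of submanifolds of positive codimension.

Let $\mathcal Z$ be the union of these submanifolds over all $n,r,W$, together with all hypersurfaces of $S$ defined over $\mathbb K$. If the inequality failed at some $s\notin\mathcal Z$, the $\mathbb K$-Zariski closure of the corresponding value of $f$ would be such a $W$. ∎

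The rest of this section proves Proposition 3.3. The inequality for $r$ implies it for smaller orders, so we take $r\ge1$.

### 3.2. The prolonged Schlesinger connection

Let $\Sigma\subset\mathfrak g^k$ be a general affine subspace of codimension $d$, with coordinates $z_1,\dots,z_m$. For every $l$, it meets $\{A_l=0\}$ transversally in a subspace $\Sigma_l$. Since $k-1\ge2$, the subspace $\Sigma_l$ is generically complementary to the conjugation orbits in $\mathfrak g^{k-1}$. Hence $\Sigma$ is complementary to the orbits at the generic point of each $\Sigma_l$.

A failure of Proposition 3.3 persists on $\mathrm{Conf}_k\times\Sigma$ for a general $\Sigma$ through a general point of $U$. So we work on a polydisc in $\mathrm{Conf}_k\times\Sigma$, again called $U$, and use only derivatives in $z$. We shrink $U$ when necessary.

The Schlesinger equations and their linear system are [11]
$$dA_j=\sum_{l\ne j}[A_l,A_j]\,d\log(a_l-a_j),\qquad d\Phi=\sum_jA_j\,d\log(x-a_j)\,\Phi. \tag{3.1}$$
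Conjugating their solutions back into $\Sigma$ gives commuting rational vector fields $D_j=\partial_{a_j}+\sum_\nu f_{j\nu}\partial_{z_\nu}$ and an integrable system
$$\partial_x\Phi=A\Phi,\qquad D_j\Phi=B_j\Phi,\qquad B_j=-\frac{A_j}{x-a_j}+Y_j(a,z). \tag{3.2}$$
Here $Y_j\in\mathfrak g$ is the infinitesimal conjugation that makes the flow tangent to $\Sigma$. Each $Y_j$ is regular at the generic point of $\Sigma_l$. Moreover $Y_l$ vanishes on $\Sigma_l$, and $\sum_jY_j=0$.

Add a constant point $x_*$, distinct from the others, and join it to $x_0$ by a path. Put $I=\{*,0,\dots,n\}$. Continue a $G$-valued solution of (3.2) from $x_*$ along the paths, and let $\hat\Phi_i$ be its Taylor expansion in $z$, evaluated at $x_i$. Then $\hat T_{*i}=\hat\Phi_i\hat\Phi_*^{-1}$ is the jet of the transport from $x_*$ to $x_i$. Since $\hat T_{*i}=\hat T_i\hat T_{*0}$, and $\hat T_{*0}$ contributes at most $d_r$, it suffices to prove
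$$\operatorname{trdeg}_{\mathbb C(a,z)}\big(x_i,\hat T_{*i}:0\le i\le n\big)\ge(n+1)d_r. \tag{3.3}$$

Let $L$ be an algebraic closure of the field of meromorphic functions on $U$. Take $\Delta=\{D_1,\dots,D_k\}$ and $K_0=\overline{\mathbb C(a,z)}$. Taylor expansion satisfies $\widehat{D_j\varphi}=(D_j+\xi_j)\hat\varphi$, where
$$\xi_j=\sum_\nu(\hat f_{j\nu}-f_{j\nu})\,\partial_{\sigma_\nu}.$$
Choose independent local first integrals $c_1,\dots,c_m$ of $\Delta$. Let $P$ be the automorphism of $R\otimes L$ given by $\sigma_\nu\mapsto\hat c_\nu-c_\nu$. Then $(D_j+\xi_j)\circ P=P\circ D_j$. Set
$$\mathbf G=G(R)^I\rtimes\operatorname{Aut}(R),\qquad \Psi=(\hat\Phi_i)_{i\in I}\cdot P.$$

We are in the setting of Section 2.3, with $\mathcal A_i=\hat A(X_i)$ in the $i$-th factor and $\mathcal B_{D_j}=(\hat B_j(X_i))_i-\xi_j$. Conditions (2.2) hold because the same construction gives a solution when the $X_i$ are independent variables.

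Partition $I$ into three sets:

- $I_0$, where $x_i\in\overline{\mathbb C(a)}$; this set contains $*$;
- $I_1$, where $x_i\in K_0\setminus\overline{\mathbb C(a)}$;
- $I_2$, where $x_i\notin K_0$.

### 3.3. Points depending only on the poles

Keeping only the factors in $I_0$ and $\operatorname{Aut}(R)$ gives a linear $\Delta$-system over $K_0$. Let $\mathbf G_0$ be its structure group and $\Gamma$ its Galois group.

**Proposition 3.4.** *The group $\Gamma$ contains $G(R)^{I_0}$. Hence the $\hat T_{*i}$, for $i\in I_0\setminus\{*\}$, have transcendence degree $(|I_0|-1)d_r$ over $K_0$.*

The representations $\mathfrak g$, $H$ and $V$ of Section 2.1 give differential modules $\mathfrak g_i$, $H$ and $V_i$ over $K_0$, with exact sequences
$$0\to\mathfrak g_i\to V_i\to H\to0.$$
Concretely, $V_i$ is the variational equation of the pair $(\Phi_i,z)$. Its coordinates are $(Z,v)$, where $Z\Phi_i$ is the variation of $\Phi_i$ and $v$ is the variation of the residues. Fix $i\in I_0$. We study these modules by specialization.

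*The derivation.* If $x_i$ is not constant, choose $l$ with $\partial x_i/\partial a_l\ne0$ and put $D=D_l$. Otherwise choose any $l$ and put $D=D_l-\sum_jD_j$. Fix $q\ne l$ and set
$$p_j=a_j-a_q\ \ (j\neq l),\qquad b=a_l-a_q,\qquad y=x_i-a_q.$$
In both cases $Dp_j=0$, $Db=1$ and $Dy\ne0$.

*The valuation.* Take the order of vanishing along $\Sigma_l$ on $\overline{\mathbb C(a)}(z)$, and extend it to $K_0$. By (3.1), $D$ preserves the valuation ring and its maximal ideal. This remains true in finite extensions, since after completion and an unramified extension they are generated by a root of a uniformizer.

The residue field $M$ of $K_0$ is the algebraic closure of the field generated by $\mathbb C(a)$, the coordinates on $\Sigma_l$, and the ratios of the coordinates of $A_l$. Let $E$ be its field of $D$-constants and put $M_0=\overline{E(b)}$. Then $\overline{\mathbb C(a)}\subset M_0$. The system
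$$A'(X)=\sum_{j\ne l}\frac{A_j}{X-p_j}$$
is defined over $E$ and is generic, with $k-1\ge2$ finite poles.

*The reductions.* We mark reductions of the modules with a bar. They are defined over $M_0$. The module $\bar{\mathfrak g}_{i'}$ is the adjoint system of $A'$ at $x_{i'}-a_q$. Write $\bar{\mathfrak g}_b$ for the adjoint system at $b$.

Identify $\bar V_i$ with the quotient of $\mathfrak g\oplus\mathfrak g^k$ by the conjugation vectors $(Y,([Y,A_j])_j)$. This removes the terms coming from the $Y_j$. Linearizing (3.1) at $A_l=0$ gives
$$\begin{aligned}
DZ&=Dy\Big([A'(y),Z]+\sum_{j\ne l}\frac{v_j}{y-p_j}\Big)+\frac{D(y-b)}{y-b}\,v_l,\\
Dv_j&=\frac{[v_l,A_j]}{b-p_j}\quad(j\ne l),\qquad\qquad Dv_l=[A'(b),v_l].
\end{aligned} \tag{3.4}$$
In particular $\bar H$ is an extension of $\bar{\mathfrak g}_b$ by a trivial module.

**Lemma 3.5.** *Over $M_0$, no non-zero submodule $W\subset\bar V_i$ has $W\cap\bar{\mathfrak g}_i=0$.*

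*Proof.* Suppose that $W$ is one. The submodule $W\cap\{v_l=0\}$ embeds in a trivial module, so it is spanned by horizontal vectors. These are solutions of (2.1) for $A'$, and they vanish by Lemma 2.5. Hence $v_l$ maps $W$ isomorphically onto the simple module $\bar{\mathfrak g}_b$.

Let $\langle\,,\rangle$ be the Killing form and put $A_+=\sum_{j\ne l}A_j$. By (3.4), the linear forms
$$\langle A_j,v_j\rangle\quad(j\ne l),\qquad \langle A_+,v_1+\dots+v_k\rangle \tag{3.5}$$
are horizontal on $\bar V_i$. They vanish on $W$, because $W$ is simple and non-trivial.

Take a smooth projective curve over $E$ on which $b$, $y$ and $W$ are defined. The functions $y$ and $b$ are distinct. The diagonal of $\mathbb P^1\times\mathbb P^1$ is ample, so they take the same value at some point $o$.

At $o$ the system (3.4) has a logarithmic pole, and its residue has no non-zero integer eigenvalue. So every formal Laurent solution is regular, and its initial value is killed by the residue. Also, every vector killed by the residue of $\bar{\mathfrak g}_b$ is the initial value of a formal solution $v_l$, which lifts to a solution in $W$. Put $\nu=\operatorname{ord}_o(y-b)$. There are three cases.

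1. The common value is finite and is not a pole of $A'$. Then $\nu>0$. Choose $v_l(o)\ne0$. The residue condition reads $\nu\, v_l(o)=0$, a contradiction.

2. The common value is $p_j$. Then $\nu>0$. Choose $v_l(o)=A_j$ and put $\eta=\operatorname{ord}_o(y-p_j)$. The residue condition is
$$\eta[A_j,Z]+\eta v_j+\nu A_j=0.$$
Pairing with $A_j$ and using (3.5) gives $\nu\langle A_j,A_j\rangle=0$, contrary to genericity.

3. The common value is $\infty$. Put $\eta=\operatorname{ord}_oy$ and $\beta=\operatorname{ord}_ob$, so that $\nu-\eta-\beta=\operatorname{ord}_o(b^{-1}-y^{-1})>0$. Choose $v_l(o)=A_+$. After subtracting the conjugation vector of $\beta A_+$, the residue condition is
$$\eta[A_+,Z]+\eta\sum_{j\ne l}v_j+(\nu-\beta)A_+=0.$$
Pairing with $A_+$ and using (3.5) gives $(\nu-\eta-\beta)\langle A_+,A_+\rangle=0$, again contrary to genericity. ∎

**Lemma 3.6.** *The Galois Lie algebra of $\bar V_i\oplus\bigoplus_{i'\ne i}\bar{\mathfrak g}_{i'}$ over $M$ contains $\mathfrak g\ltimes\operatorname{Hom}(\bar H,\mathfrak g)$, acting trivially on $\bar H$ and on the $\bar{\mathfrak g}_{i'}$. In particular $\bar{\mathfrak g}_i$ is simple over $M$ and is contained in every non-zero submodule of $\bar V_i$.*

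*Proof.* First work over $M_0$. Apply Lemma 2.5 to the non-constant elements among $b$ and the $x_{i'}-a_q$, which are distinct. It shows that the subalgebra acting trivially on $\bar{\mathfrak g}_b$ and on the $\bar{\mathfrak g}_{i'}$, $i'\ne i$, projects onto $\mathfrak g$. This subalgebra acts on $\bar H$ through an abelian quotient. So the ideal $\mathfrak n_0$ acting trivially on $\bar H$ and on the $\bar{\mathfrak g}_{i'}$ still projects onto $\mathfrak g$.

The invariants of $\mathfrak n_0$ form a submodule of $\bar V_i$ meeting $\bar{\mathfrak g}_i$ trivially. By Lemma 3.5 this submodule is zero. By Lemma 2.1, $\mathfrak n_0=\mathfrak g\ltimes\operatorname{Hom}(\bar H,\mathfrak g)$.

The ratios of the coordinates of $A_l$ define a horizontal line in $\bar{\mathfrak g}_b\otimes M$. Inside a Picard–Vessiot extension of $M$, this line is defined over the Picard–Vessiot field of $\bar{\mathfrak g}_b$ over $M_0$. So $M$ is algebraic over a subfield of that field. Since $\mathfrak n_0$ acts trivially on $\bar{\mathfrak g}_b$, it remains in the Galois Lie algebra over $M$. ∎

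*Proof of Proposition 3.4.* Consider $K_0$-modules that admit a $D$-stable lattice. Call such a module *negligible* if no composition factor of its reduction is a twist of $\bar{\mathfrak g}_i$ by a rank one module.

This does not depend on the lattice. Indeed, two lattices are defined over a discrete valuation ring, with uniformizer $\pi$, and it suffices to compare lattices with $\pi\mathcal L\subset\mathcal L'\subset\mathcal L$. Their reductions share the piece $\mathcal L'/\pi\mathcal L$. The remaining pieces $\mathcal L/\mathcal L'$ and $\pi\mathcal L/\pi\mathcal L'$ differ by a rank one twist. Using induced lattices, we see that negligibility passes to subquotients and can be tested on the graded pieces of a filtration.

By Lemma 3.6, tensor constructions on $H$ and the $\mathfrak g_{i'}$, $i'\ne i$, are negligible. By the same lemma, $\mathfrak g_i$ is simple and no non-zero submodule of $V_i$ is negligible.

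Let $\mathfrak l=\operatorname{Lie}\Gamma$, and let $\mathfrak n$ be its intersection with the $i$-th factor $\mathfrak g\otimes R$. The quotient of $\operatorname{Lie}\mathbf G_0$ by this factor has a filtration with pieces $\mathfrak g_{i'}\otimes\operatorname{Sym}^pH^*$ and $H\otimes\operatorname{Sym}^pH^*$. So the module corresponding to $\mathfrak l/\mathfrak n$ is negligible.

As $\mathfrak g_i$ is simple, $\mathfrak l$ projects onto $\mathfrak g_i$. As $\mathfrak g_i$ is not negligible, $\mathfrak n$ also projects onto it. The invariants $V^{\mathfrak n}$ give a submodule of $V_i$ that embeds in $H$. This submodule is negligible, hence zero. Lemma 2.1 now gives $\mathfrak n=\mathfrak g\otimes R$.

This holds for every $i\in I_0$. The field $K_0C(P,\hat\Phi_i:i\in I_0)$ is a Picard–Vessiot extension of $K_0C$, so the $\hat\Phi_i$ are independent generic points of $G(R)$ over $K_0$. ∎

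### 3.4. The other algebraic points

**Proposition 3.7.** *The $\hat T_{*i}$, $i\in I_1$, have transcendence degree $|I_1|d_r$ over $K_0(\hat T_{*i}:i\in I_0)$.*

*Proof.* View $U$ as an open subset of a variety $S'$, étale over $\mathrm{Conf}_k\times\Sigma$, on which the $x_i$, $i\in I_0\cup I_1$, are regular and avoid the poles. Suppose that
$$Q(u,\hat T_{I_0}(u),\hat T_{I_1}(u))=0$$
on $U$, where $Q$ is a polynomial with regular coefficients.

Take a very general $u\in U$, so that the system at $u$ is generic. Choose an algebraic curve through $u$ in $S'$ on which $a$ is constant and every $x_i$, $i\in I_1$, is non-constant. Continue the relation along a loop in this curve based at $u$.

The points indexed by $I_0$ stay fixed, and transport is an entire function of the residues, so $\hat T_{I_0}(u)$ is unchanged. The tuple $\hat T_{I_1}(u)$ is multiplied by the monodromy of the prolonged system with parameter frozen at $u$, pulled back by the maps $x_i$.

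This pulled-back system is regular singular and has Galois group $G(R)^{I_1}$ by Lemma 2.5. By Schlesinger's density theorem its monodromy is Zariski dense. Hence $Q(u,\hat T_{I_0}(u),\cdot)$ vanishes on $G(R)^{I_1}$. Since $u$ is very general, the relation is trivial. ∎

### 3.5. Transcendental points

**Proposition 3.8.** *For $i\in I_2$, the space $\mathfrak h$ contains the $i$-th factor $\mathfrak g\otimes R$.*

*Proof.* Let $C_0=C\cap K_0$. The fields $K_0$ and $C$ are linearly disjoint over $C_0$. So a transcendence basis of $C/C_0$ extends to one of $K_1/K_0$. The corresponding partial derivatives extend to admissible derivations of $L$. One of them, $\delta$, satisfies $\delta x_i\ne0$.

By Lemma 2.5, the system $\delta Y=\omega(\delta)Y$ over $(K_1,\delta)$ has as Galois group the product of the factors with $\delta x_{i'}\ne0$. By Remark 2.7, it remains to exclude the case where $x_i\in K$ and $\mathrm{ev}_i(\mathfrak h)=0$.

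In that case $\Phi_i$ is killed by $\operatorname{Der}(L/K)$, so $\Phi_i\in G(K)$. By Lemma 2.6,
$$\kappa=\Phi_i^{-1}\big(\delta\Phi_i-\delta x_i\,A(x_i)\Phi_i\big)\in\mathfrak g(C).$$
So over $(K,\delta)$ the adjoint system of $A$ at $x_i$ is isomorphic to $\delta+\operatorname{ad}\kappa$.

The ratio $\lambda=(a_3-a_1)/(a_2-a_1)$ is not in $C_0$. Choose an automorphism $\tau$ of $K_0/C_0$ with $\tau\lambda\ne\lambda$, and extend it to $K$ so that it fixes $C$. It commutes with $\delta$ and fixes $\kappa$. Hence $A$ at $x_i$ and $\tau A$ at $\tau x_i$ are linked over the constants of $\delta$ in $K$.

The eigenvalues of the residues, including the one at $\infty$, are first integrals of the Schlesinger flow. So $\tau$ fixes them. Lemma 2.4 gives a Möbius transformation with $h(\infty)=\infty$ and $h(a_j)=\tau a_j$ for all $j$. This forces $\tau\lambda=\lambda$, a contradiction. ∎

*Proof of Proposition 3.3.* By Proposition 3.8, there are $|I_2|d_r$ derivations of $L/K$ whose images under $\theta$ form a basis of the factors indexed by $I_2$. They kill $P$ and all the $\hat\Phi_i$ with $i\in I_0\cup I_1$. A linear combination of them that also kills $x_i$ and $\hat T_{*i}$ for all $i\in I_2$ has image zero under $\theta$, so it is trivial.

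Hence these elements have transcendence degree at least $|I_2|d_r$ over $K_0(\hat T_{*i}:i\in I_0\cup I_1)$. Adding the contributions of Propositions 3.4 and 3.7 gives (3.3). ∎

## 4. An Ax–Schanuel theorem with parameters

For $i=1,\dots,n$, let $A^{(i)}(x,s)$ be a rational $\mathfrak g$-valued family with $m_i$ parameters. Irregular singularities are allowed. Let $\varphi_i=(x_i,s_i)$ be a holomorphic map from a polydisc $U$ to the domain of $A^{(i)}$. Let $\Phi_i(x,s)$ be any $G$-valued solution that is holomorphic near $\varphi_i(U)$.

Let $L$ be an algebraic closure of the field of meromorphic functions on $U$, and let $\mathcal T$ be the $L$-span of the coordinate vector fields. Put $\mathcal F_i=\{v\in\mathcal T:v(s_i)=0\}$, and let $C_i\subset L$ be its field of constants.

**Theorem 4.1.** *Assume that:*

*(a) $x_i\notin C_i$, that is, $x_i$ is functionally independent of $s_i$;*

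*(b) $s_i$ is non-degenerate over $C_i$;*

*(c) if $i\ne j$ and $\mathcal F_i=\mathcal F_j$, the two systems are not linked over $C_i$.*

*Then for every $r$,*
$$\operatorname{trdeg}_{\mathbb C}\mathbb C\big(\varphi_i,\ (\partial_s^\mu\Phi_i)\circ\varphi_i:\ i\le n,\ |\mu|\le r\big)\ \ge\ d\sum_i\binom{m_i+r}{r}+\operatorname{rank}(\varphi_1,\dots,\varphi_n).$$

Without parameters this is a case of [6]. Hypothesis (a) cannot be dropped, since a solution can be normalized to equal the identity along a section $x=x(s)$.

*Proof.* Let $N\subset\Omega_{L/\mathbb C}$ be the space of Kähler differentials that vanish on $\mathcal T$. For a holomorphic function $f(x,s)$ near $\varphi_i(U)$ put
$$\vartheta_i(f)=d(f\circ\varphi_i)-(f_x\circ\varphi_i)\,dx_i-\sum_\nu(f_{s_\nu}\circ\varphi_i)\,ds_{i\nu}\ \in N.$$
The map $\vartheta_i$ is a derivation that kills rational functions. For $v\in\mathcal T$, the Lie derivative satisfies
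$$\mathcal L_v\vartheta_i(f)=v(x_i)\,\vartheta_i(f_x)+\sum_\nu v(s_{i\nu})\,\vartheta_i(f_{s_\nu}).$$
Use full Taylor series in $\sigma$, and write $\hat\Phi_i^{-1}\vartheta_i(\hat\Phi_i)=\sum_\mu\theta_{i,\mu}\,\sigma^\mu/\mu!$ with $\theta_{i,\mu}\in\mathfrak g\otimes N$. The differential equation gives
$$\mathcal L_v\theta_{i,\mu}=\sum_\nu v(s_{i\nu})\,\theta_{i,\mu+1_\nu}. \tag{4.1}$$
Let $N_0$ be the $L$-span of the closed forms in $N$. These closed forms are killed by every $\mathcal L_v$. We prove:

$(\ast)$ *The components of all the $\theta_{i,\mu}$ are linearly independent over $L$ modulo $N_0$.*

This implies the theorem. The components with $|\mu|\le r$ are combinations of differentials of the field in question, and the differentials of the $\varphi_i$ span a space of dimension $\operatorname{rank}(\varphi_1,\dots,\varphi_n)$ modulo $N$.

*One foliation.* Consider the indices with $\mathcal F_i$ equal to a given $\mathcal F$. Apply Section 2.3 with $\Delta=\mathcal F$, $K_0=C$, $\mathcal B_D=0$ and $\Psi=(\hat\Phi_i)$ truncated at any order. By Proposition 2.3 and Remark 2.7, $\mathfrak h$ is the whole Lie algebra. So these components are independent in $\Omega_{L/C}$, and therefore in $\Omega_{L/\mathbb C}$.

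If $\mathcal F=\mathcal T$, they are also independent modulo $N_0$. Indeed, all the forms involved are then horizontal, so a relation can be taken with complex coefficients. It says that $\ell(\theta)$ is closed for a non-zero linear form $\ell$. By (2.3) and the surjectivity of $\theta$, the form $\ell$ kills all brackets. This is impossible, since the Lie algebra is perfect.

*Several foliations.* Let $N_{\mathcal F}$ be the span of the components attached to $\mathcal F$, with $N_0$ added when $\mathcal F=\mathcal T$. Each $N_{\mathcal F}$ is stable under all the $\mathcal L_v$. We use two facts.

- If $v\in\mathcal F$, every element of $N_{\mathcal F}$ lies in a finite-dimensional $\mathcal L_v$-stable space. So it is killed by a monic polynomial in $\mathcal L_v$ with coefficients in $L$.
- If $v\notin\mathcal F$, every such monic polynomial is injective on $N_{\mathcal F}$. To see this, identify each component of $\theta_{i,\mu}$ with the monomial $t^\mu$ in its own copy of a polynomial ring. By (4.1), $\mathcal L_v$ multiplies the terms of top degree by the non-zero linear form $\sum_\nu v(s_{i\nu})t_\nu$.

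Suppose that $\sum_{\mathcal F}w_{\mathcal F}=0$ with $w_{\mathcal F}\in N_{\mathcal F}$ not all zero. Choose $\mathcal F_0$ minimal among those with $w_{\mathcal F}\ne0$. Each other such $\mathcal F$ contains some $v\notin\mathcal F_0$. Applying monic polynomials in these $\mathcal L_v$ one after another kills every term except the one in $N_{\mathcal F_0}$, which stays non-zero. This contradiction proves $(\ast)$. ∎

## 5. Gauss hypergeometric equation

Consider
$$x(1-x)F_{xx}+\big(\gamma-(\alpha+\beta+1)x\big)F_x-\alpha\beta F=0, \tag{5.1}$$
with exponent differences $e_0=1-\gamma$, $e_1=\gamma-\alpha-\beta$ and $e_\infty=\alpha-\beta$.

Call two quadruples $(\alpha,\beta,\gamma,x)$ and $(\alpha',\beta',\gamma',x')$ *equivalent* if $x'=h(x)$ for a Möbius transformation permuting $0,1,\infty$, and $e'_{h(p)}=\pm e_p+n_p$ for integers $n_p$ with even sum. This is the equivalence generated by Kummer's transformations and contiguity.

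**Theorem 5.1.** *Let $\varphi_i=(\alpha_i,\beta_i,\gamma_i,x_i)$, $i=1,\dots,n$, be pairwise inequivalent quadruples of holomorphic functions on a polydisc $U$. Assume that for each $i$:*

- *the functions $1,\alpha_i,\beta_i,\gamma_i$ are linearly independent over $\mathbb Q$;*
- *$x_i$ is functionally independent of $(\alpha_i,\beta_i,\gamma_i)$.*

*Let $F_i$ be solutions of (5.1), holomorphic in all four variables near $\varphi_i(U)$, with $F_i\circ\varphi_i\not\equiv0$. Then the $\varphi_i$ and the functions*
$$(\partial^\mu_{\alpha,\beta,\gamma}F_i)\circ\varphi_i,\qquad(\partial^\mu_{\alpha,\beta,\gamma}\partial_xF_i)\circ\varphi_i\qquad(|\mu|\le r)$$
*generate a field of transcendence degree at least*
$$2n\binom{r+3}{3}+\operatorname{rank}(\varphi_1,\dots,\varphi_n)$$
*over $\mathbb C$.*

For $n=1$ and $\varphi_1$ the identity, this recovers the result of [5] that ${}_2F_1$ is differentially transcendental in its parameters.

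*Proof.* The vector $f=(F,xF_x)^t$ satisfies the Fuchsian system whose residues at $0$ and $1$ are
$$\begin{pmatrix}0&1\\0&1-\gamma\end{pmatrix},\qquad\begin{pmatrix}0&0\\-\alpha\beta&\gamma-\alpha-\beta-1\end{pmatrix}.$$
Put $w=x^{e_0/2}(1-x)^{(e_1-1)/2}$. Locally $f/w$ is the first column of an $\mathrm{SL}_2$-valued solution $\Phi$ of the trace-free system. Its exponent differences are $e_0$, $e_1-1$ and $e_\infty$. We check hypotheses (b) and (c) of Theorem 4.1.

The exponent differences are independent modulo $\mathbb Q$. So the system is separated, and its Galois group is $\mathrm{SL}_2$ by Kimura's classification [12]. A rational solution $Z$ of (2.1) has no pole, as in Lemma 2.5. Then $\partial_v$ acts on each residue by an infinitesimal conjugation, so it kills $e_0,e_1,e_\infty$. Hence $v=0$, which proves (b).

Suppose that two of the systems are linked. By Lemma 2.4, $x_j=h(x_i)$ with $h$ permuting $0,1,\infty$. The isomorphism of adjoint systems can be rescaled to preserve the bracket. It is then unique, and so is defined over $C_i(x_i)$.

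After embedding the coefficients in $\mathbb C$, the two projective monodromy representations are therefore conjugate. So the exponent differences agree up to signs and integers $n_p$. Moreover, for lifts to $\mathrm{SL}_2$ with $M_0M_1M_\infty=1$, the product $\operatorname{tr}M_0\operatorname{tr}M_1\operatorname{tr}M_\infty$ is a projective invariant. It equals $-8\prod_p\cos\pi e_p\ne0$, so $\sum n_p$ is even. The quadruples are thus equivalent, which proves (c).

Hence $(\ast)$ holds. We have
$$\vartheta(\hat f)=\hat w\,\hat\Phi\,\Big(\hat\Phi^{-1}\vartheta(\hat\Phi)+\frac{\vartheta(\hat w)}{\hat w}\Big)\binom10 .$$
The coefficients of $\vartheta(\hat w)/\hat w$ lie in $N_0$, because they are combinations of the closed forms
$$\frac{dw}{w}-d(\log w),\qquad d(\log x)-\frac{dx}{x},\qquad d(\log(1-x))+\frac{dx}{1-x}.$$
By $(\ast)$, the first columns of the $\theta_{i,\mu}$ with $|\mu|\le r$ give $2n\binom{r+3}{3}$ forms that are independent modulo $N_0$. So the components of the $\vartheta_i(\partial^\mu f_i)$ are independent elements of $N$. The count at the start of the proof of Theorem 4.1 finishes the argument. ∎

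## References

1. J. Ax, On Schanuel's conjectures, *Ann. of Math.* **93** (1971), 252–268.
2. M. Bays, J. Kirby, A. J. Wilkie, A Schanuel property for exponentially transcendental powers, arXiv:0810.4457.
3. D. Bertrand, A. Pillay, Galois theory, functional Lindemann–Weierstrass, and Manin maps, arXiv:1502.02012.
4. G. Binyamini, A. Kiro, G. Kozma, J. Pila, Counting Bessel zeros and applications, arXiv:2610.28477.
5. D. Blázquez-Sanz, G. Casale, J. S. Díaz Arboleda, Differential Galois theory and isomonodromic deformations, *SIGMA* **15** (2019), 055.
6. D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax–Schanuel, I, arXiv:2102.03384.
7. P. J. Cassidy, The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras, *J. Algebra* **121** (1989), 169–238.
8. P. J. Cassidy, M. F. Singer, Galois theory of parameterized differential equations and linear differential algebraic groups, arXiv:math/0502396.
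9. S. Eterović, A Schanuel property for $j$, arXiv:1701.05841.
10. R. M. Guralnick, Some applications of subgroup structure to probabilistic generation and covers of curves, in *Algebraic Groups and their Representations*, Kluwer, 1998.
11. K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
12. T. Kimura, On Riemann's equations which are solvable by quadratures, *Funkcial. Ekvac.* **12** (1969), 269–281.
13. E. R. Kolchin, Algebraic groups and algebraic dependence, *Amer. J. Math.* **90** (1968), 1151–1164.
14. M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
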